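\documentclass[a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Pcal}{\mathcal{P}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\s}{\mathfrak{s}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\qInn}{qInn}
\DeclareMathOperator{\fl}{Flux}
\DeclareMathOperator{\ham}{Ham}
\DeclareMathOperator{\symp}{Symp}
\DeclareMathOperator{\aut}{Aut}
\DeclareMathOperator{\der}{Der}
\DeclareMathOperator{\cl}{Cl}

\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{defi}[theorem]{Definition}
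\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}

\begin{document}

\title{Flux, normal subgroups and rigidity for the group of\\
Hamiltonian automorphisms of a star product}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $*$ be any star product on a closed connected symplectic manifold. We compute
the formal flux of every loop of automorphisms and show that the formal flux group
is discrete and isomorphic to the classical one. We then find all normal subgroups
of the group $\ham(M,*)$ of Hamiltonian automorphisms, and prove that the abstract
group $\ham(M,*)$ determines the star product algebra up to isomorphism or
anti-isomorphism.
\end{abstract}

\noindent{\footnotesize {\bf Keywords:} Deformation quantization, Hamiltonian
automorphisms, Flux group, Normal subgroups, Isomorphisms of automorphism groups.\\
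{\bf Mathematics Subject Classification (2020):} Primary 53D55, Secondary 22E65, 57S05}

\tableofcontents

\section{Introduction}

We determine the flux group of a star product and the algebraic structure of its
group of Hamiltonian automorphisms. All symplectic manifolds $(M,\omega)$ in this
paper are closed, connected and of dimension $2n\geq2$.

Four facts describe the classical group $\ham(M,\omega)$. It is the kernel of the
flux morphism $\symp_0(M,\omega)\to H^1_{dR}(M)/\Gamma(M,\omega)$, and it is simple
(Banyaga \cite{ban78}). The flux group $\Gamma(M,\omega)$ is discrete (Ono
\cite{Ono}). Finally, the symplectic manifold can be recovered from the group, up to
scaling $\omega$ (see Banyaga \cite{ban88}).

La Fuente-Gravy \cite{LLF} introduced the group $\ham(M,*)$ of a star product $*$ and
quantized the first of these facts. His main theorem is the exact sequence
\begin{equation}\label{eq:SES}
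1\to\ham(M,*)\to\aut_0(M,*)\stackrel{\Fcal}{\longrightarrow}
H^1_{dR}(M)[[\nu]]/\Gamma(M,*)\to1,
\end{equation}
in which $\Gamma(M,*)$ consists of the formal fluxes of loops of automorphisms. He
computed these fluxes modulo $\nu^2$. For a Fedosov star product $*_{\Omega,\nabla}$
he computed them to all orders when the classical loop preserves both the connection
$\nabla$ and the series $\Omega$ of closed $2$-forms. He left open the case of a
general loop, the countability of $\Gamma(M,*)$, and the identification of the Lie
algebra of $\ham(M,*)$. The later paper \cite{LLF21} obtains Hamiltonian
automorphisms by parallel transport over the space of symplectic connections, and
Miyazaki \cite{Miy} gives a Lie group structure to the automorphisms of a contact Weyl
manifold. To our knowledge the three questions have remained open.

Our first result removes both invariance assumptions.

\begin{theoremintro}\label{th:formula}
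Let $*$ be a star product on $(M,\omega)$, and choose a Fedosov star product
$*_{\Omega,\nabla}$ equivalent to it. Let $\{A_t\}$ be any smooth loop in
$\aut_0(M,*)$ based at the identity, and let $X_t$ generate its classical limit
$\{\varphi_t\}$. Then
$$\fl^*(\{A_t\})=\left[\int_0^1\varphi_t^*\,i(X_t)(\omega-\Omega)\,dt\right].$$
\end{theoremintro}

The right hand side is topological. By a theorem of McDuff \cite{McD}, completing work
of Lalonde, McDuff and Polterovich \cite{LMP}, it vanishes on Hamiltonian loops. This
settles the other two questions and gives the formal version of Ono's theorem.

\begin{theoremintro}\label{th:flux}
For every star product $*$ on $(M,\omega)$:
\begin{enumerate}
\item setting $\nu=0$ is an isomorphism $\Gamma(M,*)\to\Gamma(M,\omega)$, so that
$\Gamma(M,*)$ is free abelian of rank at most $b_1(M)$ and is discrete for the
product topology of $H^1_{dR}(M)[[\nu]]$;
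\item the Hamiltonian automorphisms with trivial classical limit are exactly the
automorphisms $\exp([F,\cdot\,]_*)$ with $F\in C^\infty(M)[[\nu]]$;
\item every smooth path in $\ham(M,*)$ is generated by a smooth family of formal
Hamiltonians, so that the Lie algebra of $\ham(M,*)$ is the algebra of quasi-inner
derivations.
\end{enumerate}
\end{theoremintro}

The group $\ham(M,*)$ is not simple, because automorphisms can be reduced modulo
$\nu^k$. We show that this is the only obstruction. For $k\geq0$ define the
congruence subgroups
$$K_k:=\{A\in\aut(M,*)\mid A\equiv\Id \bmod \nu^k\},\qquad G_k:=\ham(M,*)\cap K_k.$$
In particular $K_0=\aut(M,*)$ and $G_0=\ham(M,*)$.

\begin{theoremintro}\label{th:normal}
A nontrivial subgroup $N\subset\aut(M,*)$ is normalized by $\ham(M,*)$ if and only if
$G_k\subset N\subset K_k$ for some $k\geq0$. In particular, the nontrivial normal
subgroups of $\ham(M,*)$ are exactly the $G_k$, the group $\ham(M,*)$ is perfect, and
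the morphism $\Fcal$ in \eqref{eq:SES} is the abelianization of $\aut_0(M,*)$.
\end{theoremintro}

No closedness is required of $N$. The statement has the same shape as Bass's theorem
on linear groups over rings \cite{Bass}. Its proof uses Theorem \ref{th:flux},
Banyaga's simplicity theorem, and a theorem of Buhovsky and Stoki\'c \cite{BS}.

Our last result says that the group remembers the quantization to all orders.

\begin{theoremintro}\label{th:iso}
Let $*$ and $*'$ be star products on $(M,\omega)$ and $(M',\omega')$. Every
isomorphism of abstract groups $\Phi:\ham(M,*)\to\ham(M',*')$ has the form
$\Phi(A)=TAT^{-1}$ for a unique isomorphism or anti-isomorphism of $\R$-algebras
$$T:(C^\infty(M)[[\nu]],*)\to(C^\infty(M')[[\nu]],*').$$
Conversely, every such $T$ induces an isomorphism $\ham(M,*)\to\ham(M',*')$.

The first assertion also holds for isomorphisms $\Phi:\mathcal H\to\mathcal H'$
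between any groups with $\ham(M,*)\subset\mathcal H\subset\aut(M,*)$ and
$\ham(M',*')\subset\mathcal H'\subset\aut(M',*')$.
\end{theoremintro}

No continuity is required of $\Phi$. In Corollary \ref{cor:class} we deduce a
classification of the groups $\ham(M,*)$ by characteristic classes.

\section{Star products and their Hamiltonian automorphisms}\label{sect:recall}

This section fixes notation and lists the known results that we use.

\subsection{Derivations, automorphisms and flux}

We keep the conventions of \cite{LLF}; the facts below can be found there and in
\cite{fed,GR}. We have $i(X_f)\omega=df$ and $\{f,g\}=X_f(g)$. Star products are real
and bidifferential, have unit $1$, and satisfy $[f,g]_*=\nu\{f,g\}+O(\nu^2)$. Write
$\A:=(C^\infty(M)[[\nu]],*)$, and $\A(U)$ for the corresponding algebra on an open set
$U$. For connected $U$ its center is $Z:=\R[[\nu]]$. Every star product is equivalent
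to a Fedosov star product, and on a contractible Darboux chart it is equivalent to the
Moyal product.

A $Z$-linear derivation $D$ of $\A$ is locally of the form
$D_H:=\frac1\nu[H,\cdot\,]_*$. The forms $dH$ glue to a series of closed $1$-forms
$\beta(D)$. The derivation is {\bf quasi-inner} if $H$ can be chosen globally, that
is, if $\beta(D)$ is exact.

The group $\aut(M,*)$ consists of the $Z$-linear automorphisms of $\A$. Each element
$A$ is the composition of a pull-back $\varphi^*$ by a symplectomorphism with a series
$\Id+O(\nu)$ of differential operators. The {\bf classical limit} $\cl(A):=\varphi$ is
an anti-homomorphism with kernel $K_1=\exp(\nu\der(M,*))$, and
$\aut_0(M,*):=\cl^{-1}(\symp_0(M,\omega))$. More generally, an isomorphism of
$\R$-algebras between two star product algebras preserves $Z$ and $\nu Z$, hence is
$\nu$-adically continuous, and by \cite{GR} it is a composition of a change of
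parameter $\nu\mapsto u(\nu)\in\nu Z^\times$, a pull-back by a diffeomorphism and a
differential equivalence.

A family of operators is {\bf smooth} if its value on each function has coefficients
which are jointly smooth in the parameter and the point. A smooth family of
derivations $D_t$ {\bf generates} a unique smooth path of automorphisms, by
$\frac d{dt}A_t=D_tA_t$ and $A_0=\Id$. The endpoints $A_1$ obtained from families
$D_{H_t}$ form the group $\ham(M,*)$. The map $\cl$ sends it onto $\ham(M,\omega)$. It
is normal in $\aut(M,*)$, because $BD_HB^{-1}=D_{BH}$. The {\bf formal flux} of a path
is
$$\fl^*(\{A_t\}):=\int_0^1[\beta(D_t)]\,dt\in H^1_{dR}(M)[[\nu]].$$
The fluxes of loops form the group $\Gamma(M,*)$, and $\Fcal(A_1)$ in \eqref{eq:SES}
is the class of $\fl^*(\{A_t\})$. Every smooth loop of symplectomorphisms based at the
identity is the classical limit of a smooth loop of automorphisms
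\cite[Section 4]{LLF}.

\subsection{Hamiltonian diffeomorphisms}

We use two elementary facts freely. The Hamiltonian diffeomorphisms supported in a
connected open set act transitively on it. Every germ of a symplectomorphism between
two points of $M$ is the germ of a Hamiltonian diffeomorphism. We also need the
following theorems.

\begin{theorem}[Banyaga \cite{ban78}]\label{th:ban}
The group $\ham(M,\omega)$ is simple. A loop of symplectomorphisms with zero flux is
homotopic in $\symp_0(M,\omega)$ to a loop generated by a Hamiltonian.
\end{theorem}

\begin{theorem}[McDuff {\cite[Theorem 1.1]{McD}}]\label{th:mcd}
For a Hamiltonian fibration over $S^2$ with fiber $M$, the rational homology of the
fiber injects into that of the total space.
\end{theorem}

\begin{theorem}[Ono \cite{Ono}]\label{th:ono}
The subgroup $\Gamma(M,\omega)\subset H^1_{dR}(M)$ is discrete.
\end{theorem}

\begin{theorem}[Buhovsky--Stoki\'c {\cite[Theorem 1]{BS}}]\label{th:BS}
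Let $g\neq0$ be a smooth function on $M$ with zero mean. Every smooth function with
zero mean is a finite sum $\sum_i\varphi_i^*g$ with $\varphi_i\in\ham(M,\omega)$.
\end{theorem}

\section{The formal flux of an arbitrary loop}\label{sect:formula}

We regard a loop of automorphisms, restricted to a circle in $M$, as a torus of
homomorphisms from $\A$ to the Weyl algebra. Any such family carries a closed
$2$-form, and Theorem \ref{th:formula} will follow from Stokes' theorem. This way of
looking at Fedosov's construction comes from formal geometry; compare \cite{BK}.

\subsection{Fedosov's construction on the frame bundle}

Let $W=\R[[y^1,\dots,y^{2n},\nu]]$ be the Weyl algebra with its Moyal product $\circ$.
Give $y^i$ degree $1$ and $\nu$ degree $2$. Let $W_k$ be the ideal of elements of
degree at least $k$; it is the $k$-th power of $W_1$. Let $\sigma:W\to Z$ be
evaluation at $y=0$. The center of $W$ is $Z$, and every $Z$-linear derivation of $W$
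equals $\frac1\nu\ad w$ for a unique $w$ with $\sigma(w)=0$.

Let $\nabla$ be a symplectic connection and $\Omega\in\nu\Omega^2(M)[[\nu]]$ be closed.
We read Fedosov's construction \cite{fed2,fed} of $*=*_{\Omega,\nabla}$ on the
symplectic frame bundle $\pi:\Pcal\to M$. It gives a $W$-valued $1$-form $\gamma$ on
$\Pcal$ and $Z$-algebra homomorphisms $Q_u:\A\to W$, smooth in $u\in\Pcal$, with
\begin{gather}
\sigma(\gamma)=0,\qquad d\gamma+\tfrac1\nu\gamma\circ\gamma=-\pi^*(\omega-\Omega),
\label{eq:fed1}\\
d(QF)+\tfrac1\nu[\gamma,QF]=0,\qquad \sigma(Q_uF)=F(\pi(u)).\label{eq:fed2}
\end{gather}
In a Darboux frame and in the notation of \cite[Section 6]{LLF}, one has
$\gamma=\omega_{ij}y^idx^j+\overline\Gamma+r$, and the second equation of
\eqref{eq:fed1} reads $\overline R+\partial r-\delta r+\frac1\nu r\circ r=\Omega$.

The element $Q_uF$ only depends on the jet of $F$ at $x=\pi(u)$, so \eqref{eq:fed2}
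also applies to locally defined $F$. Let $I_{x,k}$ be the space of series
$\sum\nu^jF_j$ in which $F_j$ vanishes at $x$ to order at least $k-2j$. By Fedosov's
recursion, the lowest degree part of $Q_uF$ is the lowest degree part of the Taylor
series of $F$, written in the frame $u$. Thus $Q_u$ induces isomorphisms
\begin{equation}\label{eq:jets}
\A/I_{x,k}\cong W/W_k\qquad(k\geq1).
\end{equation}

\begin{lemma}\label{lem:gauge}
Let $A_t$ be a smooth path of automorphisms and $\varphi_t=\cl(A_t)$. There is a unique
$w(t,u)\in W_3\cap\ker\sigma$ such that
$$Q_uA_t=\exp\big(\tfrac1\nu\ad w(t,u)\big)\,Q_{\varphi_{t*}u}.$$
It depends smoothly on $(t,u)$.
\end{lemma}

\begin{proof}
Put $x=\pi(u)$ and $v=\varphi_{t*}u$. Since $A_t$ is $\varphi_t^*$ composed with a
series of differential operators, for each $k$ there is an $l$ with
$A_tI_{\varphi_t(x),l}\subset I_{x,k}$. The same holds for its inverse. By
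\eqref{eq:jets} there is a unique continuous $Z$-algebra automorphism $E$ of $W$ with
$Q_uA_t=EQ_v$. By the chain rule, $E$ is the identity on $W_1/W_2$. Hence $E-\Id$
raises degrees, and $\log E$ is a derivation which raises degrees. It is therefore
$\frac1\nu\ad w$ for a unique $w\in W_3\cap\ker\sigma$.

For smoothness, fix $k$. Locally in $(t,u)$, there are finitely many fixed
$F_a\in\A$ such that the $Q_vF_a$ form a basis of $W/W_k$. The equations
$EQ_vF_a=Q_uA_tF_a$ show that $E$ is smooth modulo $W_k$. As $k$ is arbitrary, $E$ and
$w$ are smooth.
\end{proof}

\subsection{The curvature of a family of homomorphisms}

\begin{lemma}\label{lem:curv}
Let $S$ be a manifold, let $v:S\to\Pcal$ and $w:S\to W_3$ be smooth, and put
$e=\exp(\frac1\nu\ad w)Q_v$. There is a unique $W$-valued $1$-form $\gamma_e$ on $S$
such that
$$\sigma(\gamma_e)=0\quad\text{and}\quad d(eF)+\tfrac1\nu[\gamma_e,eF]=0
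\quad\text{for all }F\in\A.$$
The $2$-form $\Theta_e:=-d\gamma_e-\frac1\nu\gamma_e\circ\gamma_e$ is $Z$-valued and
closed, and
\begin{equation}\label{eq:theta}
\Theta_e(\xi,\eta)=-\sigma\big(\tfrac1\nu[\gamma_e(\xi),\gamma_e(\eta)]\big).
\end{equation}
Both forms are compatible with restriction to submanifolds. If $w=0$, then
$\Theta_e=(\pi v)^*(\omega-\Omega)$.
\end{lemma}

\begin{proof}
Put $E=\exp(\frac1\nu\ad w)$. The $1$-form $(dE)E^{-1}$ takes values in derivations, so
it equals $\frac1\nu\ad\zeta$ for a $W$-valued $1$-form $\zeta$. By \eqref{eq:fed2}, the
form $\gamma_e=(\Id-\sigma)(E(v^*\gamma)-\zeta)$ has the required properties.

By \eqref{eq:jets}, an element of $W$ commuting with the image of $e$ is central. This
gives uniqueness, and hence compatibility with restriction. It also shows that
$\Theta_e$ is central, since $d^2(eF)=0$ means $[\Theta_e,eF]=0$. The Bianchi identity
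$d\Theta_e+\frac1\nu[\gamma_e,\Theta_e]=0$ then says that $\Theta_e$ is closed. Applying
$\sigma$ to the definition of $\Theta_e$ gives \eqref{eq:theta}. The last assertion is
\eqref{eq:fed1}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:formula}]
Let $T$ be an equivalence of star products. If a derivation $D$ has local Hamiltonians
$H$, then $TDT^{-1}$ has local Hamiltonians $TH$. The differences $TH-H$ glue to a
global series, because $T-\Id$ kills constants. So conjugation by $T$ changes neither
fluxes nor classical limits, and we may assume $*=*_{\Omega,\nabla}$. After
reparametrization, $A_t$ is smooth in $t\in\R/\mathbb Z$. Let $D_t$ be its generator.

Let $s\mapsto x(s)$ be a smooth loop in $M$. Since the symplectic group is connected,
it lifts to a smooth loop $u(s)$ in $\Pcal$. With $w$ as in Lemma \ref{lem:gauge},
consider on $S=[0,1]\times(\R/\mathbb Z)^2$ the family
$$e(\lambda,t,s)=\exp\big(\tfrac\lambda\nu\ad w(t,u(s))\big)\,Q_{\varphi_{t*}u(s)}.$$
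On the torus $\lambda=0$, Lemma \ref{lem:curv} gives
\begin{equation}\label{eq:end0}
\Theta_e(\partial_t,\partial_s)=\big(\varphi_t^*\,i(X_t)(\omega-\Omega)\big)(x'(s)).
\end{equation}

On the torus $\lambda=1$ we have $e=Q_{u(s)}A_t$. By \eqref{eq:fed2},
$\gamma_e(\partial_s)=\gamma(u'(s))$. If $H_t$ is a local primitive of $\beta(D_t)$, then
$$\partial_t(eF)=Q_{u(s)}D_tA_tF=\tfrac1\nu[Q_{u(s)}H_t,eF],$$
so $\gamma_e(\partial_t)\equiv-Q_{u(s)}H_t$ modulo $Z$. Now \eqref{eq:theta} and
\eqref{eq:fed2} give
\begin{equation}\label{eq:end1}
\Theta_e(\partial_t,\partial_s)=\sigma\big(\tfrac1\nu[Q_{u(s)}H_t,\gamma(u'(s))]\big)
=\sigma\big(\partial_sQ_{u(s)}H_t\big)=\beta(D_t)(x'(s)).
\end{equation}
As $\Theta_e$ is closed, \eqref{eq:end0} and \eqref{eq:end1} have the same integral over
$(\R/\mathbb Z)^2$. The two classes in the theorem thus have the same period on every
loop in $M$.
\end{proof}

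\section{The formal flux group}\label{sect:flux}

For a loop $\varphi=\{\varphi_t\}$ of symplectomorphisms generated by $X_t$, define
$$\tau_\varphi:H^2_{dR}(M)\to H^1_{dR}(M):
[\alpha]\mapsto\left[\int_0^1\varphi_t^*\,i(X_t)\alpha\,dt\right].$$
The period of $\tau_\varphi[\alpha]$ on a loop $x(s)$ is the integral of $\alpha$ over
the torus $\varphi_t(x(s))$. In particular $\tau_\varphi$ only depends on the homotopy
class of $\varphi$. Put $\Theta_*:=[\omega-\Omega]\in H^2_{dR}(M)[[\nu]]$. Since every
loop of symplectomorphisms lifts, Theorem \ref{th:formula} says that
\begin{equation}\label{eq:Gamma}
\Gamma(M,*)=\{\tau_\varphi(\Theta_*)\mid\varphi\in\pi_1(\symp_0(M,\omega))\}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{th:flux}]
1. The constant term of $\tau_\varphi(\Theta_*)$ is the classical flux
$\tau_\varphi[\omega]$, so setting $\nu=0$ maps $\Gamma(M,*)$ onto $\Gamma(M,\omega)$.
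Suppose $\tau_\varphi[\omega]=0$. By Theorem \ref{th:ban} we may take $\varphi$
Hamiltonian. Glue two copies of $D^2\times M$ along their boundaries by $\varphi$, to
obtain a Hamiltonian fibration over $S^2$. In the total space, the torus
$\varphi_t(x(s))$ of a fiber is homotopic to the boundary of a solid torus
$D^2\times x$. By Theorem \ref{th:mcd}, its class in $H_2(M;\Q)$ is zero. Hence
$\tau_\varphi=0$, which proves injectivity. The remaining assertions follow from
Theorem \ref{th:ono}, since setting $\nu=0$ is continuous.

2. An element of $K_1$ is $\exp(D)$ with $D\in\nu\der(M,*)$. The path $\exp(tD)$ has
flux $[\beta(D)]$. By \eqref{eq:SES}, $\exp(D)$ is Hamiltonian if and only if
$[\beta(D)]\in\Gamma(M,*)$. This class has no constant term, so by point 1 the
condition means that $\beta(D)$ is exact. Equivalently, $D=\nu D_F=[F,\cdot\,]_*$ for
some $F\in\A$.

3. Let $A_t$ be a smooth path in $\ham(M,*)$ and $D_t=(\frac d{dt}A_t)A_t^{-1}$. Applying
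\eqref{eq:SES} to $A_tA_0^{-1}$ shows that the continuous path
$t\mapsto\int_0^t[\beta(D_s)]\,ds$ lies in the discrete group $\Gamma(M,*)$. It is
therefore zero, and every $\beta(D_t)$ is exact. The primitives $H_t$ vanishing at a
fixed point of $M$ are smooth in $t$, and $D_t=D_{H_t}$.
\end{proof}

\begin{rem}
The vanishing of $\tau_\varphi$ for Hamiltonian loops cannot be avoided here. Indeed it
follows from \eqref{eq:Gamma} and point 1, applied to the star products with
$\Omega=\nu\alpha$.
\end{rem}

\section{Normal subgroups}\label{sect:normal}

From now on $G:=\ham(M,*)$ and $V:=C^\infty(M)/\R$. We identify $V$ with the functions
of zero mean when convenient. Group commutators are written $(A,B):=ABA^{-1}B^{-1}$.

By Theorem \ref{th:flux}, for $k\geq1$ we have $G_k=\{\exp(\nu^kD_F)\mid F\in\A\}$. In
particular $G_1$ is $\nu$-adically complete. The {\bf symbol}
$$s_k:G_k\to V:\exp(\nu^kD_F)\mapsto F\bmod\nu$$
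is a surjective morphism with kernel $G_{k+1}$. For $A\in G_k$, $B\in G_l$ and
$C\in\aut(M,*)$ one has
\begin{equation}\label{eq:symb}
s_k(CAC^{-1})=\cl(C)^*s_k(A),\qquad s_{k+l}((A,B))=\{s_k(A),s_l(B)\}.
\end{equation}

\begin{lemma}\label{lem:brackets}
If $df_1,\dots,df_m$ span every cotangent space of $M$, then every element of $V$ can
be written $\sum_i\{f_i,g_i\}$ with $g_i\in C^\infty(M)$.
\end{lemma}

\begin{proof}
If $f$ has zero mean, then $f\omega^n$ is exact, so $f$ is the divergence of a vector
field $Y$. With a partition of unity, write $Y=\sum g_iX_{f_i}$. The divergence of
$g_iX_{f_i}$ is $\{f_i,g_i\}$.
\end{proof}

\begin{prop}\label{prop:level}
Let $N\subset\aut(M,*)$ be a subgroup normalized by $G$, and let $k\geq1$. If $N$
contains an element of $G_k\setminus G_{k+1}$, then $N\supset G_k$.
\end{prop}

\begin{proof}
By \eqref{eq:symb}, $s_k(N\cap G_k)$ is a nonzero additive subgroup of $V$ invariant
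under $\ham(M,\omega)$. By Theorem \ref{th:BS} it is all of $V$. So it is enough to
prove $G_{k+1}\subset N$.

Choose $A_1,\dots,A_m\in N\cap G_k$ whose symbols $f_i$ are as in Lemma
\ref{lem:brackets}. Given $C\in G_{k+1}$, we solve
\begin{equation}\label{eq:solve}
(A_1,B_1)\cdots(A_m,B_m)=C\quad\text{with }B_i\in G_1.
\end{equation}
Suppose \eqref{eq:solve} holds modulo $G_{k+j}$. For $j=1$ this is the case with
$B_i=\Id$. Put $C_i=\exp(\nu^jD_{g_i})$. We have
$$(A_i,B_iC_i)=(A_i,B_i)\,B_i(A_i,C_i)B_i^{-1},$$
and $G_{k+j}/G_{k+j+1}$ is central in $G_1/G_{k+j+1}$. Modulo $G_{k+j+1}$, replacing each
$B_i$ by $B_iC_i$ therefore multiplies the left side of \eqref{eq:solve} by an element
of $G_{k+j}$ with symbol $\sum\{f_i,g_i\}$. By Lemma \ref{lem:brackets} we can choose the
$g_i$ so that \eqref{eq:solve} holds modulo $G_{k+j+1}$.

The $j$-th correction lies in $G_j$, so the $B_i$ converge in $G_1$ to an exact solution.
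Each of the $m$ commutators in \eqref{eq:solve} lies in $N$. Hence $C\in N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:normal}]
Both $G$ and $K_k$ are normal in $\aut(M,*)$, so $(G,K_k)\subset G_k$. Thus every
subgroup between $G_k$ and $K_k$ is normalized by $G$.

Conversely, let $N\neq\{\Id\}$ be normalized by $G$, so that $(G,N)\subset N\cap G$. Let
$k$ be the largest integer with $N\subset K_k$, and pick $A\in N\setminus K_{k+1}$.

If $k\geq1$, then $A=\Id+\nu^kX+O(\nu^{k+1})$ for a vector field $X\neq0$. The stabilizer
of a point in $\ham(M,\omega)$ fixes no nonzero tangent vector there. So there is a
$B\in G$ whose classical limit $\varphi$ satisfies $\varphi^*X\neq X$. Then
$$(B,A)=\Id+\nu^k(\varphi^*X-X)+O(\nu^{k+1})$$
lies in $N\cap(G_k\setminus G_{k+1})$, and Proposition \ref{prop:level} gives
$G_k\subset N$.

If $k=0$, then $\psi=\cl(A)$ displaces some ball $O$. For $0\neq f\in C_c^\infty(O)$, the
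element $(A,\exp(\nu D_f))$ of $N\cap G_1$ has the nonzero symbol $\psi^*f-f$. Hence
$G_1\subset N$. Moreover $\psi$ commutes with no nontrivial Hamiltonian diffeomorphism
supported in $O$, so the normal subgroup $\cl(N\cap G)$ of $\ham(M,\omega)$ is
nontrivial. By Theorem \ref{th:ban} it is the whole group, and $G\subset N$.

It follows that the nontrivial normal subgroups of $G$ are the $G_k$. The subgroup
$(G,G)$ is normal and is not contained in $G_1$, so it equals $G$. Since
$\aut_0(M,*)/G$ is abelian by \eqref{eq:SES}, $G$ is also the commutator subgroup of
$\aut_0(M,*)$.
\end{proof}

\begin{cor}\label{cor:char}
The centralizer of $G$ in $\aut(M,*)$ is trivial. If
$G\subset\mathcal H\subset\aut(M,*)$, then $G$ is the smallest nontrivial perfect normal
subgroup of $\mathcal H$.
\end{cor}

\begin{proof}
The centralizer is normalized by $G$. It contains no $G_k$, since no $G_k$ is abelian by
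\eqref{eq:symb}. So it is trivial. A nontrivial normal subgroup $N$ of $\mathcal H$ which
does not contain $G$ satisfies $N\subset K_k$ and $N\not\subset K_{k+1}$ for some
$k\geq1$. Then $(N,N)\subset K_{k+1}$, so $N$ is not perfect.
\end{proof}

\section{Isomorphisms of groups of Hamiltonian automorphisms}\label{sect:iso}

Let $\g:=\A/Z$, with the bracket induced by the commutator $[\cdot,\cdot]_*$, not divided
by $\nu$. As a $Z$-module it is $V[[\nu]]$, so it has no torsion. The map
$F\mapsto\exp(\ad F)$ is a bijection $\g\to G_1$ which sends $\nu^k\g$ onto $G_{k+1}$.

To prove Theorem \ref{th:iso} we pass from the group to the Lie ring $\g$, and then
recover the associative product on Darboux charts. A priori the maps involved are only
$\Q$-linear, so we begin by recovering the scalars.

\subsection{Equivariant endomorphisms}

\begin{lemma}\label{lem:schur}
An additive map $\theta:V\to V$ commuting with $\ham(M,\omega)$ is multiplication by a
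real number.
\end{lemma}

\begin{proof}
Suppose $df=0$ on a ball $O$. Then $f$, and hence $\theta f$, is fixed by all Hamiltonian
diffeomorphisms supported in $O$, so $d(\theta f)=0$ on $O$. By additivity, the germ of
$d(\theta f)$ at a point only depends on the germ of $df$.

Suppose $df_x\neq0$ and $dg_y\neq0$, and let $\ell:T_xM\to T_yM$ be a symplectic linear
map with $dg_y\circ\ell=df_x$. Take Darboux charts centered at $x$ and $y$ with first
coordinates $f-f(x)$ and $g-g(y)$. In these charts $\ell$ defines a germ of a
symplectomorphism. Extend it to $\varphi\in\ham(M,\omega)$. Then $\varphi^*dg=df$ near
$x$, and therefore
\begin{equation}\label{eq:schur}
d(\theta g)_y\circ\ell=d(\theta f)_x.
\end{equation}
Taking $(g,y)=(f,x)$ shows that $d(\theta f)_x$ is fixed by the stabilizer of $df_x$ in the
symplectic group. So $d(\theta f)_x=a\,df_x$ for a real number $a$. By \eqref{eq:schur},
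$a$ depends neither on $f$ nor on $x$. Finally, any function is a difference of two
functions for which $x$ is not a critical point. Thus $d(\theta f)=a\,df$ for all $f$.
\end{proof}

\begin{lemma}\label{lem:centroid}
Let $\theta:\g\to\g$ be additive, preserve every $\nu^k\g$, and commute with $G$ and with
every $\ad F$. Then $\theta$ is multiplication by an element of $Z$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:schur}, $\theta$ acts on $\nu^k\g/\nu^{k+1}\g\cong V$ by a real number
$a_k$. The identity $\theta[f,\nu^kg]=[f,\theta(\nu^kg)]$ gives $a_{k+1}=a_k$. So
$\nu^{-1}(\theta-a_0)$ is defined and satisfies the same assumptions as $\theta$.
Iterating gives the coefficients of the required series.
\end{proof}

\subsection{Automorphisms of the Moyal bracket}

Let $U$ be an open cube in $\R^{2n}$ with standard symplectic coordinates $x^i$, and put
$\Lambda^{ij}=\{x^i,x^j\}$. Let $\B$ be $C^\infty(U)[[\nu]]$ with the Moyal product, and
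$\bb:=\B/Z$. Recall that $[H,F]=\nu\{H,F\}$ when $H$ is a polynomial of degree at most two.

\begin{defi}
An automorphism $L$ of the Lie ring $\bb$ is {\bf admissible of type} $c\in\R^\times$ if
there is a ring automorphism $\chi$ of $Z$ such that
\begin{equation}\label{eq:adm}
L(aF)=\chi(a)L(F),\qquad L(\nu^kF)\equiv c^{k+1}\nu^kF \bmod \nu^{k+1}
\end{equation}
for all $a\in Z$, all $F$ and all $k\geq0$.
\end{defi}

These conditions imply $\chi(\nu)=c\nu+O(\nu^2)$. Admissible maps can be composed, and the
types multiply. Let $\Tcal$ be the group of $\R$-algebra automorphisms $T$ of $\B$ such
that $(T-\Id)\nu^k\B\subset\nu^{k+1}\B$ for all $k$. Its elements induce admissible maps of
type $1$. The substitution $\iota:\nu\mapsto-\nu$ is an anti-automorphism of $\B$, and
$-\iota$ induces an admissible map of type $-1$.

\begin{prop}\label{prop:moyal}
Let $L$ be admissible of type $c$. Then $c=\pm1$, and there is a $T\in\Tcal$ such that $L$
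is induced by $T$ if $c=1$, and by $-T\iota$ if $c=-1$.
\end{prop}

\begin{proof}
We simplify $L$ by composing it on the left with elements of $\Tcal$. Let
$\s\cong\mathfrak{sp}(2n,\Q)$ be the space of homogeneous quadratic polynomials with
rational coefficients, with the Poisson bracket.

\medskip\noindent
\emph{Step 1: linear functions.} Lift $L(x^i)$ to $X^i=cx^i+O(\nu)\in\B$. The $x^i$ commute
in $\bb$, so $[X^i,X^j]=\nu b^{ij}$ with $b^{ij}\in Z$. For $H\in\s$ write
$\{H,x^i\}=S^i_kx^k$. The matrix $S$ is rational, so
$[LH,X^i]\equiv\chi(\nu)S^i_kX^k$ modulo $Z$. The Jacobi identity for $LH,X^i,X^j$ gives
$S^i_kb^{kj}+S^j_kb^{ik}=0$. An $\s$-invariant bivector is a multiple of $\Lambda$, so
$b^{ij}=\mu^2\Lambda^{ij}$ with $\mu=c+O(\nu)\in Z$.

The elements $Y^i=\mu^{-1}X^i=x^i+O(\nu)$ satisfy $[Y^i,Y^j]=\nu\Lambda^{ij}$. If
$Y^i=x^i+\nu^kf^i+O(\nu^{k+1})$ with $k\geq1$, then $\{x^i,f^j\}+\{f^i,x^j\}=0$. By the
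Poincar\'e lemma $f^i=\{g,x^i\}$ for some $g$, and then
$\exp(-\nu^kD_g)Y^i=x^i+O(\nu^{k+1})$. The infinite product of these corrections is a
$Z$-linear element of $\Tcal$ sending $Y^i$ to $x^i$. So we may assume $L(x^i)=\mu x^i$.

\medskip\noindent
\emph{Step 2: a dilation.} Apply $L$ to $[x^i,F]=\nu\Lambda^{ij}\partial_jF$. On $\bb$ we get
$$\partial_jL=\kappa L\partial_j,\qquad\text{where }
\kappa:=\frac{\chi(\nu)}{\mu\nu}\in1+\nu Z.$$
The formula $(RF)(x,\nu)=F(\kappa x,\kappa^2\nu)$, understood by Taylor expansion, defines
an element $R\in\Tcal$ with $\partial_jR=\kappa R\partial_j$. Hence $R^{-1}L$ commutes with
every $\partial_j$. It still multiplies all the $x^i$ by one element of $Z$. Renaming, we
may assume
\begin{equation}\label{eq:norm}
L(x^i)=\mu x^i,\qquad\partial_jL=L\partial_j,\qquad\chi(\nu)=\mu\nu.
\end{equation}

\medskip\noindent
\emph{Step 3: polynomials.} Put $L_1=\mu^{-1}L$. Let $\mathcal E\subset\bb$ be the space of
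linear forms with coefficients in $\nu Z$. As an $\s$-module over $\Q$, it is a direct sum
of copies of the standard representation.

For $H\in\s$, \eqref{eq:norm} shows that the first derivatives of $\ell(H):=L_1H-H$ are
constant, so $\ell(H)\in\mathcal E$. In particular $L_1H$ has degree at most two. Applying
$L$ to $[H,F]=\nu\{H,F\}$ and using $\chi(\nu)=\mu\nu$, we find
\begin{equation}\label{eq:equiv}
L_1\{H,F\}=\{L_1H,L_1F\}\qquad(H\in\s,\ F\in\bb).
\end{equation}
Hence $\ell\{H,H'\}=\{\ell H,H'\}+\{H,\ell H'\}$. The values of this cocycle lie in a finite
dimensional submodule of $\mathcal E$. By Whitehead's lemma, $\ell(H)=\{\xi,H\}$ for some
$\xi\in\mathcal E$. The formal translation $\exp(-D_\xi)\in\Tcal$ preserves \eqref{eq:norm}
and sends $H+\{\xi,H\}$ to $H$ in $\bb$. So we may assume that $L_1$ fixes $\s$.

We claim that $L_1$ now fixes every rational homogeneous polynomial $P$ of degree $d\geq3$.
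By induction on $d$, the first derivatives of $L_1P-P$ are constant, so
$L_1P-P\in\mathcal E$. By \eqref{eq:equiv}, the map $P\mapsto L_1P-P$ is $\s$-equivariant.
Its source is irreducible of dimension greater than $2n$, so the map is zero. Thus
$LP=\mu P$ for all $P\in\Q[x]$.

\medskip\noindent
\emph{Step 4: the sign.} We use a variant of Groenewold's computation \cite{Gro}. Let $p,q$
be two of the coordinates, with $\{p,q\}=1$. Then
$$[p^4,q^3]=12\nu p^3q^2+6\nu^3p.$$
Applying $L$ gives
$$\mu^2(12\nu p^3q^2+6\nu^3p)=12\mu^2\nu p^3q^2+6\mu^4\nu^3p.$$
So $\mu^2=1$, that is, $\mu=c=\pm1$. If $c=-1$, compose $L$ with $-\iota$. In both cases we
are left with an admissible $L$ of type $1$ which fixes $\Q[x]$ and commutes with $\nu$. It
remains to show that $L=\Id$.

\medskip\noindent
\emph{Step 5: smooth functions and real scalars.} If $L\neq\Id$, then
$L=\Id+\nu^k\Delta+O(\nu^{k+1})$ for some $k\geq1$ and some nonzero additive endomorphism
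$\Delta$ of $C^\infty(U)/\R$. For $P\in\Q[x]$ and $a\in\R$ we have $L[P,f]=[P,Lf]$ and
$L(aP)=\chi(a)P$. Hence
$$\Delta\{P,f\}=\{P,\Delta f\},\qquad\Delta(aP)=\delta(a)P,$$
where $\delta(a)$ is the coefficient of $\nu^k$ in $\chi(a)$. The map $\delta:\R\to\R$ is
additive and vanishes on $\Q$.

Let $z\in U\cap\Q^{2n}$. Given $g\in C^\infty(U)$ and an index $i$, solve $\{x^i,h\}=g$ by
integration in the cube. Then $(x^i-z^i)^2g=\{\frac13(x^i-z^i)^3,h\}$, so
$$\Delta\big((x^i-z^i)^2g\big)=(x^i-z^i)^2\{x^i,\Delta h\}.$$
The differential of this function vanishes at $z$. A monomial of degree $2n+1$ is divisible
by the square of a variable. So Taylor's formula writes any $f\in C^\infty(U)$ as
$$f=\sum_{|\alpha|\leq2n}a_\alpha(x-z)^\alpha+\sum_i(x^i-z^i)^2g_i.$$
Consequently
\begin{equation}\label{eq:wild}
\partial_i(\Delta f)(z)=\delta\big(\partial_if(z)\big)\qquad\text{for all }z\in U\cap\Q^{2n}.
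\end{equation}

Fix $a\in\R$ and a rational point $z$. Choose distinct rational points $z_m\neq z$ tending to
$z$. Choose functions $\eta_m\in C_c^\infty(U\setminus\{z\})$ with disjoint supports and
$\eta_m(z_m)=1$. As $a+\Q$ is dense, there are $\varepsilon_m\in a+\Q$ with
$|\varepsilon_m|\,\|\eta_m\|_{C^m}\leq2^{-m}$. Then $\sum\varepsilon_m\eta_m$ is smooth, so it
equals $\partial_1f$ for some smooth $f$. By \eqref{eq:wild}, the continuous function
$\partial_1(\Delta f)$ takes the value $\delta(a)$ at every $z_m$ and the value $0$ at $z$.
Thus $\delta=0$. Now \eqref{eq:wild} and the density of the rational points give $\Delta=0$,
a contradiction.
\end{proof}

\subsection{Reconstruction of the star product}

The next lemma will be used to glue local isomorphisms.

\begin{lemma}\label{lem:unique}
Let $\A'(O)$ be a star product algebra on a connected open set. Let $T_1,T_2:\A\to\A'(O)$ be
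additive maps which preserve squares and agree modulo $Z$. If $T_2(\A)\not\subset Z$, then
$T_1=T_2$.
\end{lemma}

\begin{proof}
Put $z=T_1-T_2$. Then $z(F*F)=2z(F)T_2F+z(F)^2$, so $z(F)T_2F\in Z$. Since $\A'(O)/Z$ has no
torsion, $z$ vanishes outside the proper subgroup $T_2^{-1}(Z)$. Being additive, it vanishes
everywhere.
\end{proof}

The classical step is the version for Hamiltonian diffeomorphisms of Banyaga's theorem
\cite{ban88}. We recall the standard argument.

\begin{lemma}\label{lem:classical}
Every isomorphism $\ham(M,\omega)\to\ham(M',\omega')$ is conjugation by a diffeomorphism
$\psi:M\to M'$ with $\psi^*\omega'=\lambda\omega$ for some $\lambda\in\R^\times$.
\end{lemma}

\begin{proof}
A group of homeomorphisms is locally dense if, for each open set $O$ and each $x\in O$, the
orbit of $x$ under the elements supported in $O$ is somewhere dense. By Rubin's theorem
\cite{Rub}, an isomorphism between locally dense groups of homeomorphisms of locally compact
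Hausdorff spaces without isolated points is conjugation by a homeomorphism. This gives a
homeomorphism $\psi$.

Let $\varphi_f^t$ be the flow of $X_f$. Then $\psi\varphi_f^t\psi^{-1}$ is a continuous action
of $\R$ by diffeomorphisms, and any such action is smooth \cite[Section 5.2]{MZ}. If
$df_1,\dots,df_{2n}$ are independent at $x$, then
$(t_i)\mapsto\varphi_{f_1}^{t_1}\cdots\varphi_{f_{2n}}^{t_{2n}}(x)$ is a local parametrization
of $M$ whose composition with $\psi$ is smooth. So $\psi$ is smooth, and by symmetry so is
$\psi^{-1}$. The form $\psi^*\omega'$ is invariant under $\ham(M,\omega)$, so it is a constant
multiple of $\omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:iso}]
Objects attached to $*'$ carry a prime.

\medskip\noindent
\emph{The converse.} Let $T:\A\to\A'$ be an isomorphism ($\epsilon=1$) or an anti-isomorphism
($\epsilon=-1$). The opposite of $*'$ is a star product on $(M',-\omega')$. So in both cases
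the factorization recalled in Section \ref{sect:recall} shows that $T$ and $T^{-1}$ preserve
smooth families. Moreover $TD_HT^{-1}=D'_{H'}$ with $H'=\epsilon\frac{\nu}{T(\nu)}TH$. Hence
$TGT^{-1}=G'$.

\medskip\noindent
\emph{Reduction to one symplectic manifold.} Let $\Phi:G\to G'$ be an isomorphism. By Theorem
\ref{th:normal}, the nontrivial normal subgroups of $G$ form the strictly decreasing chain
$(G_k)$. So $\Phi(G_k)=G'_k$ for all $k$. In particular $\Phi$ induces an isomorphism of the
classical groups. Let $\psi$ and $\lambda$ be given by Lemma \ref{lem:classical}. The bijection
$\sum\nu^kf_k\mapsto\sum(\lambda\nu)^k\psi^*f_k$ carries $*'$ to a star product on
$(M,\omega)$. Conjugating by it, we may assume
$$(M',\omega')=(M,\omega)\quad\text{and}\quad\cl(\Phi(A))=\cl(A)\text{ for all }A\in G.$$

\medskip\noindent
\emph{The Lie ring.} Define a bijection $L:\g\to\g'$ by $\Phi(\exp\ad F)=\exp\ad L(F)$. The
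group $G_1/G_{k+1}$ is the nilpotent Lie $\Q$-algebra $\g/\nu^k\g$ with the
Baker--Campbell--Hausdorff product. By the Mal'cev correspondence \cite[Chapter 10]{Khu}, an
isomorphism of two such groups is an isomorphism of the Lie $\Q$-algebras. Letting $k$ grow,
we see that $L$ is an isomorphism of Lie rings with $L(\nu^k\g)=\nu^k\g'$. From
$A\exp(\ad F)A^{-1}=\exp(\ad AF)$ we get
\begin{equation}\label{eq:Lequiv}
L(AF)=\Phi(A)L(F)\qquad(A\in G).
\end{equation}

By Lemma \ref{lem:schur}, $L$ acts on the $k$-th graded piece $V$ by a real number
$c_k\neq0$. Compatibility with brackets gives $c_{k+1}=c_0c_k$, so $c_k=c^{k+1}$ with
$c:=c_0$. For $a\in Z$, Lemma \ref{lem:centroid} shows that $LaL^{-1}$ is multiplication by
some $\chi(a)\in Z$. The map $\chi$ is a ring automorphism, its inverse being obtained from
$L^{-1}$. Thus $L$ satisfies both conditions in \eqref{eq:adm}.

\medskip\noindent
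\emph{Locality.} Suppose $dF=0$ on a ball $O$. We claim that $d(LF)=0$ on $O$. Otherwise
$d(LF)|_O=\nu^jdg+O(\nu^{j+1})$ with $dg\neq0$. Choose $h\in C_c^\infty(O)$ with
$\{g,h\}\neq0$. Since $[F,h]=0$, the series $[LF,Lh]$ is constant. But its leading term on
$O$ is $c\nu^{j+1}\{g,h\}$, which is nonzero and compactly supported. This proves the claim.
The same argument applies to $L^{-1}$.

So the germ of $d(LF)$ at a point only depends on the germ of $dF$. Let $U$ be a Darboux cube
and $F\in\A(U)$. Near each point of $U$, choose a global series $\tilde F$ which agrees with
$F$. The germs of $d(L\tilde F)$ glue to a closed, hence exact, series of $1$-forms on $U$.
This defines a map $L_U:\A(U)/Z\to\A'(U)/Z$ with $L_U(F|_U)=(LF)|_U$ for global $F$. It is an
isomorphism of Lie rings satisfying \eqref{eq:adm}, since these identities can be checked on
germs and $L^{-1}$ provides the inverse.

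\medskip\noindent
\emph{Gluing.} On $U$, both star products are equivalent to the Moyal product. By Proposition
\ref{prop:moyal}, $c=\pm1$, and $cL_U$ is induced by an $\R$-linear map $T_U:\A(U)\to\A'(U)$
which is an isomorphism if $c=1$ and an anti-isomorphism if $c=-1$. It satisfies
\begin{equation}\label{eq:graded}
T_U(\nu^kF)\equiv c^k\nu^kF\bmod\nu^{k+1}.
\end{equation}
By Lemma \ref{lem:unique}, the maps $F\mapsto T_U(F|_U)$ attached to two cubes agree on each
component of their intersection. They therefore define a homomorphism or anti-homomorphism
$T:\A\to\A'$ which induces $cL$. It is bijective by \eqref{eq:graded} and $\nu$-adic
completeness. For $A\in G$, the maps $TA$ and $\Phi(A)T$ agree modulo $Z$ by
\eqref{eq:Lequiv}. By Lemma \ref{lem:unique} they are equal, so $\Phi(A)=TAT^{-1}$.

\medskip\noindent
\emph{Uniqueness.} Let $T$ be an automorphism ($\epsilon=1$) or anti-automorphism
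($\epsilon=-1$) of $\A$ commuting with $G$. From $T\exp(\ad F)T^{-1}=\exp(\epsilon\ad TF)$ we
get $TF\equiv\epsilon F$ modulo $Z$. If $\epsilon=1$, then $T=\Id$ by Lemma \ref{lem:unique}.
If $\epsilon=-1$, take a nonconstant $f\in C^\infty(M)$ and write $Tf=-f+z$ with $z\in Z$.
Reducing $T(f*f)=Tf*Tf$ modulo $\nu$ shows that $f^2-z(0)f$ is constant. This is impossible,
since $M$ is connected.

\medskip\noindent
\emph{Larger groups.} Let $\Phi:\mathcal H\to\mathcal H'$ be as in the last assertion. By
Corollary \ref{cor:char}, $\Phi(G)=G'$, so $\Phi|_G$ is conjugation by a unique $T$. For
$A\in\mathcal H$, the element $\Phi(A)^{-1}TAT^{-1}$ of $\aut(M',*')$ centralizes $G'$. By the
same corollary it is the identity.
\end{proof}

\begin{cor}\label{cor:class}
The groups $\ham(M,*)$ and $\ham(M',*')$ are isomorphic if and only if there are a
diffeomorphism $\psi:M\to M'$, a series $u\in\nu Z^\times$ and a sign $\epsilon$ such that
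$$\frac{\psi^*\Theta_{*'}(\nu)}{\nu}=\epsilon\,\frac{\Theta_*(u(\nu))}{u(\nu)}.$$
\end{cor}

\begin{proof}
Up to a conventional sign, $\Theta_*/\nu$ is Deligne's characteristic class \cite{Del}. It
classifies star products up to equivalence, and it is natural under diffeomorphisms and
changes of parameter \cite{GR}. So the condition with $\epsilon=1$ says that $\A$ and $\A'$ are
isomorphic. The substitution $\nu\mapsto-\nu$ reverses the product of $W$ and preserves
$\frac1\nu[\cdot,\cdot]$. It is therefore an anti-isomorphism from $*_{\Omega(\nu),\nabla}$ to
$*_{\Omega(-\nu),\nabla}$. So the condition with $\epsilon=-1$ says that $\A$ and $\A'$ are
anti-isomorphic. Now apply Theorem \ref{th:iso}.
\end{proof}

\begin{ex}
If $b_2(M)=1$, then $\Theta_*/\nu=[\omega]/u(\nu)$ for some $u$. So all star products on
$(M,\omega)$ have isomorphic groups of Hamiltonian automorphisms.

If $b_2(M)\geq2$, choose a class $\alpha\in H^2_{dR}(M)$ outside $\R[\omega]$, and star products
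$*_a$ with $\Theta_{*_a}=[\omega]+a\nu\alpha$ for $a\in\R$. An isomorphism
$\ham(M,*_a)\cong\ham(M,*_b)$ gives a diffeomorphism $\psi$ preserving the line $\R[\omega]$ with
$b\,\psi^*\alpha\equiv\pm a\alpha$ modulo that line. Diffeomorphisms act on $H^2_{dR}(M)$
through a countable group, so each $a$ allows only countably many $b$. Thus $(M,\omega)$
carries uncountably many pairwise non-isomorphic groups $\ham(M,*)$, although all of them
have the same successive quotients $\ham(M,\omega),V,V,\dots$
\end{ex}

Compactness of $M$ is used in Theorems \ref{th:ban}--\ref{th:BS} and in Lemma
\ref{lem:brackets}. We make no claim about open symplectic manifolds, or about the extension
to Poisson manifolds proposed in \cite{LLF}.

\begin{thebibliography}{99}

\bibitem{ban78} A. Banyaga, Sur la structure du groupe des diff\'eomorphismes qui
pr\'eservent une forme symplectique, \emph{Comment. Math. Helv.} 53 (1978), 174--227.

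\bibitem{ban88} A. Banyaga, On isomorphic classical diffeomorphism groups II,
\emph{J. Differential Geom.} 28 (1988), 23--35.

\bibitem{Bass} H. Bass, $K$-theory and stable algebra, \emph{Publ. Math. IH\'ES} 22 (1964),
5--60.

\bibitem{BK} R. Bezrukavnikov, D. Kaledin, Fedosov quantization in algebraic context,
\emph{Mosc. Math. J.} 4 (2004), 559--592.

\bibitem{BS} L. Buhovsky, M. Stoki\'c, Flexibility of the adjoint action of the group of
Hamiltonian diffeomorphisms, arXiv:2303.04106.

\bibitem{Del} P. Deligne, D\'eformations de l'alg\`ebre des fonctions d'une vari\'et\'e
symplectique: comparaison entre Fedosov et De Wilde, Lecomte, \emph{Selecta Math. (N.S.)} 1
(1995), 667--697.

\bibitem{fed2} B. V. Fedosov, A simple geometrical construction of deformation quantization,
\emph{J. Differential Geom.} 40 (1994), 213--238.

\bibitem{fed} B. V. Fedosov, \emph{Deformation quantization and index theory}, Akademie
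Verlag, Berlin, 1996.

\bibitem{Gro} H. J. Groenewold, On the principles of elementary quantum mechanics,
\emph{Physica} 12 (1946), 405--460.

\bibitem{GR} S. Gutt, J. Rawnsley, Equivalence of star products on a symplectic manifold: an
introduction to Deligne's \v{C}ech cohomology classes, \emph{J. Geom. Phys.} 29 (1999),
347--392.

\bibitem{Khu} E. I. Khukhro, \emph{$p$-Automorphisms of finite $p$-groups}, London Math. Soc.
Lecture Note Ser. 246, Cambridge University Press, 1998.

\bibitem{LLF} L. La Fuente-Gravy, The group of Hamiltonian automorphisms of a star product,
arXiv:1505.05409.

\bibitem{LLF21} L. La Fuente-Gravy, The formal moment map geometry of the space of symplectic
connections, arXiv:2106.13608.

\bibitem{LMP} F. Lalonde, D. McDuff, L. Polterovich, Topological rigidity of Hamiltonian loops
and quantum homology, \emph{Invent. Math.} 135 (1999), 369--385.

\bibitem{McD} D. McDuff, Quantum homology of fibrations over $S^2$, \emph{Internat. J. Math.}
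11 (2000), 665--721.

\bibitem{Miy} N. Miyazaki, Automorphisms of the Weyl manifold, arXiv:1711.03664.

\bibitem{MZ} D. Montgomery, L. Zippin, \emph{Topological transformation groups}, Interscience,
New York, 1955.

\bibitem{Ono} K. Ono, Floer--Novikov cohomology and the flux conjecture, \emph{Geom. Funct.
Anal.} 16 (2006), 981--1020.

\bibitem{Rub} M. Rubin, On the reconstruction of topological spaces from their groups of
homeomorphisms, \emph{Trans. Amer. Math. Soc.} 312 (1989), 487--538.

\end{thebibliography}

\end{document}
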